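\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}

\begin{document}
\title{Convolution and square of a periodized gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Benoist: if an odd integer $d$ is the sum
of two positive integers $a$, $b$ with $a\equiv\frac{(d+1)^2}{4}$ mod $4$, then some
non-zero function $f$ on $\Z/d\Z$ satisfies $f*f(2k)=(\sqrt a+i\sqrt b)\,f(k)^2$ for all $k$.
The only tool is the Poisson formula for a gaussian function.
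\end{abstract}

\section{The functional equation}

The convolution square and the ordinary square of a gaussian function on $\R$
agree up to a dilation and a constant factor. This property is usually lost when the
gaussian is restricted to $\Z$ and wrapped around a finite cyclic group.
In this note we check that it survives for a well chosen complex gaussian.
This proves, in about one page, a theorem that had been obtained
through the modular transformation law of theta functions.

\subsection{Introduction}

Fix an odd positive integer $d$ and set $G=\Z/d\Z$. For a complex number $\la$,
consider the equation $f*f(2k)=\la f(k)^2$, that is,
\begin{equation}
\label{eqncri}
\sum_{\ell\in G}f(k+\ell)\,f(k-\ell)=\la\,f(k)^2
\qquad\mbox{for all $k$ in $G$.}
\end{equation}
Following Benoist \cite{BI}, we say that $\la$ is \emph{$d$-critical} when
\eqref{eqncri} has a non-zero solution $f:G\to\C$.

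The main theorem of \cite{BI}, recalled below as Theorem \ref{thmmain}, provides
$d$-critical values of the form $\la=\sqrt a+i\sqrt b$. Our proof starts from the gaussian
$e^{i\pi\tau x^2}$ with $\tau=\nu/\la^2$, where $\nu=(\la^2-1)/4$.
Equation \eqref{eqncri} then reduces to comparing a gaussian series
at the two parameters $\tau$ and $d^2\tau$. Both are tied to $\nu$ by a congruence:
$$
1/\tau\equiv 1/\nu\ \ {\rm mod}\ 4\Z
\qquad{\rm and}\qquad
d^2\tau\equiv\nu\ \ {\rm mod}\ 4\Z .
$$
By the second one, the series at $d^2\tau$ and at $\nu$ agree term by term.
By the first one, the Fourier expansions of the series at $\tau$ and at $\nu$
agree term by term, up to the factor $\sqrt{\nu/\tau}=\la$.

\subsection{Comments}

\hspace*{1.5em}$\star$
The proof in \cite{BI} uses an addition formula and an isogeny formula to reduce
\eqref{eqncri} to two relations between theta constants. These relations
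are obtained at a point with complex multiplication, from the invariance of
a quotient of theta constants under the congruence group $\Gamma(4)$. Both this invariance and the
value of $\la$ come from Hecke's transformation formula, with its Jacobi symbol.
The method is extended to abelian varieties in \cite{BII}.

$\star$
A second proof is given in \cite[Section 3]{BIII}. It computes the conjugate
finite Fourier transforms of a theta function, of two theta functions with
characteristic, and of the square of the first one. It also quotes Hecke's formula,
for two explicit matrices with lower rows $(4,1)$ and $(2,1)$.

$\star$
We owe two things to \cite{BI}. Our solutions are, up to complex conjugation and a scalar, the
finite Fourier transforms of the ones found there, and Lemma \ref{lemcri} is
the corresponding form of the criterion \cite[Lemma 3.11]{BI}, which we prove directly.
The periodicity in $1/\tau$ that we read on the Poisson formula is classical. It is the usual
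first step towards the modularity of theta series, see \cite[Chap.~III]{Kob},
and in optics it is called the Talbot effect, see \cite{BK}.

$\star$
What we add is the passage through the intermediate parameter $\nu$.
It gives the two relations at once, and with the right sign. We need no
Hecke formula, Jacobi symbol, congruence group or elliptic curve,
and we use no result of \cite{BI,BII,BIII}.

\section{Critical values}

\subsection{Statement of the theorem}

Here is \cite[Theorem 2.3]{BI}.

\begin{Thm}[Benoist]
\label{thmmain}
Write the odd integer $d$ as a sum $d=a+b$ of two positive integers.
If $a\equiv\frac{(d+1)^2}{4}$ {\rm mod} $4$, then $\la=\sqrt a+i\sqrt b$ is $d$-critical.
\end{Thm}

The sign of $\la$ is a real part of the difficulty: according to the computations
reported in \cite[Section 2.3]{BI}, the number $-1+2i$ is not $5$-critical.

\subsection{The congruence condition}

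Let $\HH=\{\tau\in\C\mid {\rm Im}\,\tau>0\}$. For $\la$ as in Theorem \ref{thmmain}, we set
\begin{equation}
\label{eqnnutau}
\nu:=\frac{\la^2-1}{4}
\qquad{\rm and}\qquad
\tau:=\frac{\nu}{\la^2}=\frac{1-\la^{-2}}{4}.
\end{equation}
Since $\la^2=a-b+2i\sqrt{ab}$ lies in $\HH$, so do $\nu$ and $\tau$.
The assumption on $a$ is used only through the following lemma.

\begin{Lem}
\label{lemcon}
The number $N:=|\nu|^2$ is an integer, and
\begin{equation}
\label{eqncon}
1/\tau=1/\nu+4,
\qquad
d^2\tau=\nu+4N.
\end{equation}
\end{Lem}

\begin{proof}
Since $|\la|^2=d$, we have $16N=d^2-2(a-b)+1=(d+1)^2-4a$, which is a multiple of $16$ by assumption.
Since $\la^2=1+4\nu$, we have $1/\tau=(1+4\nu)/\nu$ and
$d^2\tau=\ol\la^2\nu=(1+4\ol\nu)\,\nu$.
\end{proof}

\section{Periodized gaussian functions}

This section contains the proof of Theorem \ref{thmmain}.
All the series below converge absolutely, and locally uniformly in their parameters,
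because their terms have gaussian decay.

\subsection{Main result}

For $\tau$ in $\HH$ and $z$ in $\C$, we define a gaussian $g_z$ on $\R$
and its periodization $f_z$ on $G$ by
$$
g_z(x):=e^{i\pi\tau x^2+2i\pi zx}
\qquad{\rm and}\qquad
f_z(k):=\sum_{n\in\Z,\; n\equiv k\ {\rm mod}\ d}g_z(n).
$$
Integrating term by term gives $\int_0^1 f_z(0)\,{\rm d}z=1$, so $f_z$ is non-zero
for some $z$. Hence Theorem \ref{thmmain} follows from the next proposition.

\begin{Prop}
\label{promain}
Take $\la$ as in Theorem \ref{thmmain} and $\tau$ as in \eqref{eqnnutau}.
Then $f_z$ satisfies \eqref{eqncri} for every $z$ in $\C$.
\end{Prop}

\begin{Exa}
The two smallest cases are the following.\\
$\star$ $d=5$, $\la=1+2i$: here $\nu=-1+i$, $N=2$ and $\tau=(7+i)/25$.\\
$\star$ $d=7$, $\la=2+i\sqrt3$: here $\nu=i\sqrt3$, $N=3$ and $\tau=(12+i\sqrt3)/49$.
\end{Exa}

\subsection{A preliminary formula}

For $x$ in $\R$ and any $\tau$ in $\HH$, we introduce the gaussian series
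$$
S(x,\tau):=\sum_{t\in x+\Z}e^{2i\pi\tau t^2}.
$$
When ${\rm Re}\,u>0$, we write $\sqrt u$ for the square root of $u$ whose argument lies in
$(-\frac\pi4,\frac\pi4)$.

\begin{Lem}
\label{lempoi}
{\bf Poisson formula.} For $x$ in $\R$ and $\tau$ in $\HH$,
\begin{equation}
\label{eqnpoi}
\sqrt{-2i\tau}\;S(x,\tau)=\sum_{m\in\Z}e^{-i\pi m^2/(2\tau)}\,e^{2i\pi mx}.
\end{equation}
\end{Lem}

\begin{proof}
The function $x\mapsto S(x,\tau)$ is smooth and $1$-periodic, so it is the sum of
its Fourier series. With $u=-2i\tau$, its $m$-th Fourier coefficient is
$$
\int_\R e^{-\pi ut^2}e^{-2i\pi mt}\,{\rm d}t=\frac{1}{\sqrt u}\,e^{-\pi m^2/u}.
$$
For $u>0$ this is the usual Fourier transform of a gaussian, see \cite[Chap.~5]{SS}.
It extends to ${\rm Re}\,u>0$ because both sides are holomorphic in $u$.
\end{proof}

\subsection{The condition on gaussian series}

We first express both sides of \eqref{eqncri} in terms of $S$.

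\begin{Lem}
\label{lemcri}
Suppose that $\tau\in\HH$ and $\la\in\C$ satisfy
\begin{equation}
\label{eqnS}
S(x,\tau)=\la\,S(x,d^2\tau)\qquad\mbox{for all $x$ in $\tfrac12\Z$.}
\end{equation}
Then $f_z$ satisfies \eqref{eqncri} for every $z$ in $\C$.
\end{Lem}

\begin{proof}
All congruences in this proof are modulo $d$.
The pairs of integers $(m,n)$ are parametrized bijectively by $(m,n)=(x+t,x-t)$,
with $x\in\frac12\Z$ and $t\in x+\Z$. In these coordinates,
$$
g_z(m)\,g_z(n)=g_z(x)^2\,e^{2i\pi\tau t^2}.
$$
The number $f_z*f_z(2k)$ is the sum of these products over the pairs with $m+n\equiv 2k$.
Therefore
$$
f_z*f_z(2k)=\sum_{x\in\frac12\Z,\; 2x\equiv 2k}g_z(x)^2\,S(x,\tau).
$$
The number $f_z(k)^2$ is the sum of the same products over the pairs with $m\equiv n\equiv k$.
As $d$ is odd, this condition means that $2x\equiv 2k$ and $2t\equiv0$.
Again because $d$ is odd, the elements $t$ of $x+\Z$ with $2t\equiv 0$ are exactly the $dt'$ with $t'\in x+\Z$.
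Therefore
$$
f_z(k)^2=\sum_{x\in\frac12\Z,\; 2x\equiv 2k}g_z(x)^2\,S(x,d^2\tau).
$$
By \eqref{eqnS}, the first sum is $\la$ times the second.
\end{proof}

\subsection{Checking the condition}

\begin{proof}[Proof of Proposition \ref{promain}]
By Lemma \ref{lemcri}, it suffices to check \eqref{eqnS}. Fix $x$ in $\frac12\Z$.

Since $1/\tau=1/\nu+4$, no term on the right-hand side of \eqref{eqnpoi}
changes when $\tau$ is replaced by $\nu$. Hence
$$
S(x,\tau)=\frac{\sqrt{-2i\nu}}{\sqrt{-2i\tau}}\;S(x,\nu).
$$
The square of this quotient is $\nu/\tau=\la^2$. Its real part is positive, because
both roots have their argument in $(-\frac\pi4,\frac\pi4)$. As ${\rm Re}\,\la=\sqrt a>0$,
the quotient is equal to $\la$.

Since $d^2\tau=\nu+4N$, and since $4Nt^2$ is an integer for all $t$ in $x+\Z$,
the series $S(x,\nu)$ and $S(x,d^2\tau)$ have the same terms. Thus
$$
S(x,\tau)=\la\,S(x,\nu)=\la\,S(x,d^2\tau).
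$$
This proves Proposition \ref{promain}, and with it Theorem \ref{thmmain}.
\end{proof}

\subsection{Conclusion and complements}

We end by comparing what we have proved with the finer statements of \cite{BI}.

\medskip
$\star$ \emph{The solutions come in a family.}
The entire functions $z\mapsto f_z(0)$ and $z\mapsto f_z(1)$ are non-zero Fourier series
with disjoint sets of frequencies, so their quotient is not constant. As in \cite{BI}, we get
a one-parameter family of solutions, even up to scalars.

\medskip
$\star$ \emph{The theta identity of} \cite[Proposition 3.2.(a)]{BI} \emph{also follows.}
The parameter used there is $\tau_0=(\la^2-d^2)/(4d^2)$, which is equal to $-\ol\tau$.
Conjugating \eqref{eqnS} and multiplying by $\la$ gives
$\la\,S(x,\tau_0)=d\,S(x,d^2\tau_0)$ for $x$ in $\frac12\Z$.
Set $h(x)=e^{i\pi\tau_0x^2+2i\pi zx}$, so that the Jacobi theta function is
$\theta(z,\tau_0)=\sum_{n\in\Z}h(n)$. Summing over $\ell$, and then using
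the coordinates $(x,t)$ of Lemma \ref{lemcri}, we get
\begin{align*}
\sum_{\ell\in G}\theta(z+\tfrac\ell d,\tau_0)\,\theta(z-\tfrac\ell d,\tau_0)
&=d\sum_{m\equiv n\ {\rm mod}\ d}h(m)\,h(n)\\
&=d\sum_{x\in\frac12\Z}h(x)^2\,S(x,d^2\tau_0)\\
&=\la\sum_{x\in\frac12\Z}h(x)^2\,S(x,\tau_0)
\;=\;\la\,\theta(z,\tau_0)^2 .
\end{align*}

$\star$ \emph{Why the general transformation law is not needed.}
The element of $\Gamma(4)$ that sends $\tau_0$ to $d^2\tau_0$ in \cite[Lemma 3.15]{BI}
factors as
$$
\begin{pmatrix}1-16N&-4N\\4&1\end{pmatrix}
=\begin{pmatrix}1&-4N\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\4&1\end{pmatrix},
$$
and its two unipotent factors correspond to the two equalities \eqref{eqncon}.
Parts (b), (c) and (d) of \cite[Proposition 3.2]{BI} answer a further question: they list
all the parameters for which such a theta identity holds, together with the sign of the critical value.
Theorem \ref{thmmain} does not depend on this classification, and we have not reproved it.

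\end{document}
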